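\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\pd}{\partial}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Comparison on networks by two test functions]
{Comparison for Eikonal equations on networks by two test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the comparison theorem of Schieborn and Camilli for
Eikonal equations on topological networks, under the original hypotheses.
The subsolution is tested with a cone and the supersolution with a rounded
cone of the same slope. The variables are not doubled and no limit is taken.
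The representation formula for the Dirichlet problem is then verified
directly.
\end{abstract}

\maketitle

\section{Introduction}
Shortest path problems on a graph whose running cost varies along the edges
lead to Hamilton-Jacobi equations $H(x,Du)=0$ on a network. Schieborn and
Camilli \cite{sc} defined viscosity solutions for such equations and showed
that the Dirichlet problem is well posed. Their main theorem
\cite[Theorem 5.1]{sc} compares an upper semicontinuous strict subsolution
with a lower semicontinuous supersolution. Its proof adapts an argument of
Ishii \cite{i}: it quotes the Lipschitz continuity of subsolutions, doubles
the variables, and passes to the limit in five cases, according to the
position of the two maximum points relative to the vertices.

Other proofs of comparison on networks have since been found, for more
general Hamiltonians and with other formulations of the vertex condition
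(see \cite{cm} for relations among the definitions). Imbert and Monneau
\cite{im} double the variables with a specially constructed vertex test
function. Lions and Souganidis \cite{ls} have a much shorter argument, which
starts from the Lipschitz estimate and doubles the variables on each edge
with a shifted penalization. Siconolfi and Sorrentino \cite{ss} avoid
doubling at the vertices. They solve a Dirichlet problem on each edge, using
the one-dimensional viscosity theory, and then study a discrete equation on
the underlying graph; see \cite{w} for infinite networks.

The purpose of this note is to show that, for the theorem of \cite{sc}, the
Lipschitz estimate already does almost all the work, provided one keeps track
of its constant. At a maximum point $z$ of $u-v$ we read off from
$H(z,\cdot)$ a single slope $c$. A cone of slope $c$ shows that the
subsolution $u$ descends from $z$ at a rate less than $c$ in every direction.
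The same is then true of the supersolution $v$. Hence a rounded cone touches
$v$ from below with a slope less than $c$, which is forbidden. The proof uses
no result of viscosity theory, no sequences, no regularization of $u$ or $v$,
and no auxiliary boundary value problem.

The ingredients have a history. Comparing rates of descent at an extremum is
the idea behind the Monge solutions of Newcomb and Su \cite{ns}, developed in
\cite{bd} and, on metric spaces, by Liu, Shanmugalingam and Zhou \cite{lsz}.
These works are the closest to ours in spirit. There the rate of descent is
the definition of solution, and the agreement with viscosity solutions is a
separate theorem. Our first test function comes from the usual proof of the
Lipschitz estimate \cite[Prop.~II.4.1]{bcd}, and comparison with cones is
familiar from \cite{ceg}. What we add is that one frozen slope serves for
both $u$ and $v$, so that these ideas apply directly to semicontinuous
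functions, with no separate argument at the vertices.

In section \ref{sec2} we recall the setting of \cite{sc}. Section \ref{sec3}
contains two elementary observations, and section \ref{sec4} the proof of the
comparison theorem. Section \ref{sec5}, which is not needed for that proof,
treats existence and uniqueness for the Dirichlet problem. Statements of
\cite{sc} are numbered as in the arXiv version.

\section{Assumptions and definitions}\label{sec2}

\begin{definition}
A \emph{topological network} $\bar\G\subset\R^N$ is a connected union of
finitely many simple differentiable arcs $\pi_j:[0,l_j]\to\R^N$, the
\emph{edges}, which meet only at their end points, the \emph{vertices}.
\end{definition}

We fix a nonempty set $\pd\G$ of vertices, containing all those which belong
to only one edge, and set $\G:=\bar\G\setminus\pd\G$. Lengths and derivatives
are measured in the parameters of the edges. We denote by $d$ the path
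distance and by $B_r(z)$ its open balls.

For $z\in\G$ and small $r$, the closed ball $\bar B_r(z)$ is a \emph{star}.
It consists of finitely many segments of length $r$ issuing from $z$, the
\emph{branches} at $z$; it contains no vertex except possibly $z$; and it
contains the shortest path between any two of its points. There are always at
least two branches, and exactly two if $z$ is not a vertex. All balls below
are taken to be stars.

The Hamiltonian is a family of functions $H^j:[0,l_j]\times\R\to\R$ such that
\begin{align}
&\text{$H^j$ is continuous,}\label{H1}\\
&\text{$H^j(t,\cdot)$ is convex for every $t$,}\label{H2}\\
&\text{$H^j(t,p)\to+\infty$ as $|p|\to\infty$, for every $t$,}\label{H3}\\
&\text{at a vertex, all incident edges give the same function of $p$,}
\label{H4}\\
&\text{this function of $p$ is even.}\label{H5}
\end{align}
By \eqref{H1} and \eqref{H4}, the formula $H(\pi_j(t),p):=H^j(t,p)$ defines a
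continuous function on $\bar\G\times\R$.

\begin{definition}
Let $j\ne k$ be branches at $x\in\G$. A continuous function $\phi$ is
\emph{$(j,k)$-differentiable} at $x$ if its outward derivatives at $x$ along
$j$ and $k$ exist and have sum zero. We then write $D\phi(x)$ for its
derivative in the parameter of the edge containing $j$.
\end{definition}

Inside an edge this is ordinary differentiability. At a vertex the sign of
$D\phi(x)$ is immaterial, by \eqref{H5}.

\begin{definition}\label{def:sol}
Let $\Omega\subset\G$ be open and $f\in C(\G)$.
\begin{itemize}
\item[i)] An upper semicontinuous $u:\bar\G\to\R$ is a \emph{subsolution} of
$H(x,Du)=f(x)$ in $\Omega$ if, for every $x\in\Omega$ and all branches
$j\neq k$ at $x$, we have $H(x,D\phi(x))\le f(x)$ whenever $\phi$ is
$(j,k)$-differentiable at $x$ and $u-\phi$ has a local maximum at $x$.
\item[ii)] A lower semicontinuous $v:\bar\G\to\R$ is a \emph{supersolution}
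of $H(x,Dv)=0$ in $\Omega$ if, for every $x\in\Omega$ and every branch $j$ at
$x$, there is a branch $k\ne j$ such that $H(x,D\phi(x))\ge0$ whenever $\phi$
is $(j,k)$-differentiable at $x$ and $v-\phi$ has a local minimum at $x$.
\end{itemize}
A \emph{solution} of $H(x,Du)=0$ is both a subsolution and a supersolution.
\end{definition}

\begin{remark}
This is \cite[Definition 2.3]{sc}, with edge points and vertices covered by
one wording. In the vertex condition for supersolutions, the arXiv version
has the misprint ``maximum'' for ``minimum''. Its proofs use minima, as does
the restatement in \cite[Section 3]{cm}.
\end{remark}

\section{Two basic properties}\label{sec3}
The first property allows us to freeze the Hamiltonian at a point.

\begin{proposition}\label{prop:freeze}
Let $G(x,p)$ be continuous for $x$ near $z$ and $p\in\R$, convex in $p$, and
such that $G(z,p)\to+\infty$ as $|p|\to\infty$.
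\begin{itemize}
\item[i)] There are $\alpha,C>0$ such that $G(x,p)\ge\alpha|p|-C$ for all $p$
and all $x$ near $z$.
\item[ii)] If $G(z,\cdot)>0$ on a closed set $F\subset\R$, then
$G(x,\cdot)>0$ on $F$ for all $x$ near $z$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $R>0$ with $G(z,\pm R)>G(z,0)+1$. The same holds at every $x$ near
$z$, and convexity gives $G(x,p)\ge G(x,0)+|p|/R$ for $|p|\ge R$. With
continuity, this proves i). By i), only a compact part of $F$ matters in ii),
and there uniform continuity applies.
\end{proof}

The second property says that radial functions are admissible in both parts
of Definition \ref{def:sol}.

\begin{proposition}\label{prop:radial}
Let $x,y$ lie in the interior of a star, let $\chi\in C^1([0,\infty))$, and
set $\phi:=\chi(d(\cdot,y))$. Assume $x\ne y$ or $\chi'(0)=0$. Then there is
a branch $j$ at $x$ such that $\phi$ is $(j,k)$-differentiable at $x$ for
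every $k\neq j$, and $|D\phi(x)|=|\chi'(d(x,y))|$.
\end{proposition}

\begin{proof}
If $x\ne y$, let $j$ point towards $y$. The function $d(\cdot,y)$ decreases
at unit rate along $j$ and increases at unit rate along every other branch.
If $x=y$, all outward derivatives of $\phi$ vanish.
\end{proof}

\section{The comparison theorem}\label{sec4}

\begin{theorem}\label{thm}
Assume \eqref{H1}--\eqref{H5}. Let $K\subset\G$ be closed and let
$f\in C(\G)$ be negative in $\G\setminus K$. Let $u$ be a subsolution of
$H(x,Du)=f(x)$ and $v$ a supersolution of $H(x,Dv)=0$, both in
$\G\setminus K$. If $u\le v$ on $\pd\G\cup K$, then $u\le v$ in $\bar\G$.
\end{theorem}

\begin{proof}
Otherwise the upper semicontinuous function $u-v$ attains a positive maximum
at a point $z$ of the open set $\G\setminus K$. All balls will be centered at
$z$.

\smallskip
\emph{Step 1: the slope.}
The set $\{p:\,H(z,p)<f(z)/2\}$ is a bounded open interval, possibly empty.
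We may assume that it is $(-c,c)$ for some $c\ge0$. If $z$ is a vertex, this
holds by \eqref{H5}. If $z$ is inside an edge with parameter $t$, and $m$ is
the midpoint of the interval, we replace $u$, $v$, $H(x,p)$ near $z$ by
$u-mt$, $v-mt$, $H(x,p+m)$. Since $f(z)<f(z)/2<0$, there is $r>0$ such that
$\bar B_{4r}\subset\G\setminus K$ and, for $x\in\bar B_{4r}$,
\begin{align}
H(x,p)&>f(x) &&\text{if $|p|\ge c$,}\label{steep}\\
H(x,p)&<0 &&\text{if $|p|<c$.}\label{flat}
\end{align}
Here \eqref{steep} is Proposition \ref{prop:freeze} ii) for $H-f$, and
\eqref{flat} follows from uniform continuity.

\smallskip
\emph{Step 2: testing $u$.}
Fix $y\in\bar B_r$ and let
\[
\phi(x):=c\,d(x,y)+M\max\{d(x,y)-2r,\,0\}^2 .
\]
On $\pd B_{4r}$ we have $d(\cdot,y)\ge3r$, so for large $M>0$ the maximum of
$u-\phi$ over $\bar B_{4r}$ is not attained there. Nor is it attained at any
$x\in B_{4r}\setminus\{y\}$: at such a point $\phi$ is admissible with
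$|D\phi(x)|\ge c$, by Proposition \ref{prop:radial}, and \eqref{steep} would
contradict the subsolution inequality. Thus $y$ is the only maximum point,
and therefore
\begin{equation}\label{lip}
u(x)-u(y)<c\,d(x,y)\qquad\text{for all distinct $x,y\in\bar B_r$.}
\end{equation}
Exchanging $x$ and $y$ shows that $c>0$.

\smallskip
\emph{Step 3: testing $v$.}
By the maximality of $z$ and \eqref{lip},
\[
v(z)-v(y)\le u(z)-u(y)<cr\qquad\text{for $y\in\pd B_r$.}
\]
As $\pd B_r$ is finite, there is $\e>0$ such that $v(z)+c\e<v(y)+cr$ for all
$y\in\pd B_r$. Hence, with
\[
\phi(x):=-c\sqrt{d(x,z)^2+\e^2},
\]
the function $v-\phi$ is smaller at $z$ than on $\pd B_r$. It therefore
attains its minimum over $\bar B_r$ at some $x\in B_r$. By Proposition
\ref{prop:radial}, $\phi$ is admissible at $x$ with $|D\phi(x)|<c$. So
\eqref{flat} contradicts the supersolution inequality.
\end{proof}

\begin{remark}
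The proof also applies if \eqref{H2}--\eqref{H3} are replaced by convexity of
the sublevel sets of $H(x,\cdot)$ and coercivity uniform in $x$. At a vertex,
$v$ is tested only with a function whose outward derivatives all vanish, so
the choice of $k$ in Definition \ref{def:sol} ii) plays no role.
\end{remark}

\section{Representation formula for the Dirichlet problem}\label{sec5}
Let $K\subset\G$ be closed, possibly empty, and set $\Sigma:=\pd\G\cup K$. As
in \cite{sc}, we assume that there is a differentiable strict subsolution
outside $K$. That is, there are $\psi\in C(\bar\G)$ and $h\in C(\G)$ such
that, at every $x\in\G\setminus K$, the function $\psi$ is
$(j,k)$-differentiable for all $j\ne k$ and
\begin{equation}\label{strict}
H(x,D\psi(x))\le h(x)<0 .
\end{equation}
Set $L(x,q):=\sup_p\{pq-H(x,p)\}$. Let $S(y,x)$ be the infimum of the action
$\int_0^T L(\gamma,\dot\gamma)\,ds$ over all $T>0$ and all piecewise $C^1$
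paths $\gamma:[0,T]\to\bar\G$ from $y$ to $x$.

The next statement is \cite[Proposition 6.1]{sc}, with the role of $K$ made
explicit (see Remark \ref{rem:K}). We prove existence by the classical
dynamic programming argument (cf.\ \cite{bcd}), which makes the stability
results and the Perron-type construction of \cite{sc} unnecessary here.
Uniqueness follows from Theorem \ref{thm} by Ishii's convex combination
\cite{i}, as in \cite{sc}.

\begin{proposition}\label{prop:dir}
Let $g\in C(\Sigma)$ satisfy $g(x)-g(y)\le S(y,x)$ for all $x,y\in\Sigma$.
Then
\[
U(x):=\min\{g(y)+S(y,x):\,y\in\Sigma\}
\]
is the only function in $C(\bar\G)$ which solves $H(x,Du)=0$ in
$\G\setminus K$ and equals $g$ on $\Sigma$. Moreover, $U$ is a subsolution in
all of $\G$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:freeze} i) and compactness,
$H(x,p)\ge\alpha|p|-C$ on $\bar\G\times\R$. Thus $L(x,q)\le C$ for
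$|q|\le\alpha$, and $S\le C\alpha^{-1}d$. Joining paths gives the triangle
inequality for $S$. For $y_0\in\Sigma$ we get
\[
0\le S(y_0,y_0)\le S(y_0,y)+S(y,x)+S(x,y_0),
\]
so $S$ is finite. It follows that $S$ is Lipschitz continuous and
$S(x,x)=0$. Hence $U$ is well defined and continuous, $U=g$ on $\Sigma$, and
\begin{equation}\label{dom}
U(x)-U(y)\le S(y,x)\qquad\text{for $x,y\in\bar\G$.}
\end{equation}

\smallskip
\emph{$U$ is a subsolution.}
Let $\phi$ be $(j,k)$-differentiable at $z\in\G$, and let $U-\phi$ have a
local maximum at $z$. Join the two branches into an interval with coordinate
$t$, where $z$ is $t=0$, and express $H$ and $L$ in this coordinate. By
\eqref{H4}--\eqref{H5}, $H$ remains continuous. Let $p_0:=\phi'(0)$ and
suppose that $H(0,p_0)>0$. Choose $\theta\in(0,1)$ so that
\[
2\delta:=\theta H(0,p_0)+(1-\theta)\min H(0,\cdot)>0,
\]
and let $q$ be $\theta$ times a subgradient of $H(0,\cdot)$ at $p_0$. Then
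\[
H(0,p)-q(p-p_0)\ge\theta H(0,p_0)+(1-\theta)H(0,p)\ge2\delta
\qquad\text{for all $p$,}
\]
and the middle term is coercive. By Proposition \ref{prop:freeze} ii),
$H(t,p)-q(p-p_0)>\delta$ for all $p$ and small $|t|$. This gives
$L(t,q)\le qp_0-\delta$. Using in \eqref{dom} the path with velocity $q$ and
small duration $\tau$ which ends at $0$, we obtain
\[
\phi(0)-\phi(-\tau q)\le U(0)-U(-\tau q)\le\tau(qp_0-\delta).
\]
Dividing by $\tau$ and letting $\tau\to0$ gives $\delta\le0$, a
contradiction.

\smallskip
\emph{$U$ is a supersolution.}
Suppose that Definition \ref{def:sol} ii) fails at $z\in\G\setminus K$ for a
branch $j$. Then every pair $(j,k)$ has a test function which violates the
inequality, and these pairs cover all the branches. Let $H_k$ be the
Hamiltonian on the branch $k$ in the outward coordinate $t=d(\cdot,z)$. For
each $k$, including $k=j$, we obtain a number $p_k$ such that
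$H_k(0,p_k)<0$ and $U\ge U(z)+p_kt-o(t)$ along $k$. Decrease each $p_k$
slightly and take $r$ small. Then $\bar B_r(z)\cap\Sigma=\emptyset$ and
\[
H_k(t,p_k)\le0\quad\text{for $0\le t\le r$,}\qquad U(y_k)>U(z)+p_kr,
\]
where $y_k$ is the point $t=r$ of the branch $k$. By the first inequality,
the Lagrangian on this branch is at least $p_k\dot t$.

Cut any path from $y\in\Sigma$ to $z$ at its first arrival at $z$, and at its
last visit $y_k$ to $\pd B_r(z)$ before that time. The middle piece stays in
the branch $k$. The three pieces have action at least $S(y,y_k)$, $-p_kr$ and
$S(z,z)=0$, respectively. Adding $g(y)$ and taking the infimum yields
\[
U(z)\ge\min_k\{U(y_k)-p_kr\}>U(z),
\]
a contradiction.

\smallskip
\emph{Uniqueness.}
Let $u,v\in C(\bar\G)$ be solutions in $\G\setminus K$ which equal $g$ on
$\Sigma$. Subtracting a constant from $\psi$, we may assume $\psi\le u$. For
$\theta\in(0,1)$ set $u_\theta:=\theta u+(1-\theta)\psi$. If $\phi$ is a test
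function for $u_\theta$ from above, then $(\phi-(1-\theta)\psi)/\theta$ is one
for $u$. By convexity and \eqref{strict}, $u_\theta$ is thus a subsolution of
$H=(1-\theta)h$ in $\G\setminus K$. Since $u_\theta\le v$ on $\Sigma$, Theorem
\ref{thm} gives $u_\theta\le v$ in $\bar\G$. Letting $\theta\to1$ we get
$u\le v$, and by symmetry $u=v$.
\end{proof}

\begin{remark}\label{rem:K}
In \cite{sc} the problem is displayed with the equation in $\G$ and the data
on $\pd\G$. For $K=\emptyset$ this is the problem above. For $K\neq\emptyset$
the data on $K$ cannot be omitted: both functions $\pm(1-x^2)/2$ solve
$|u'|^2=x^2$ in $(-1,1)$ and vanish at $\pm1$. Also, the equation need not
hold on an arbitrary $K$, as the distance from $\Sigma$ shows for $H=p^2-1$
and $K$ a point. It does hold there if $H(x,\cdot)\ge0$ for $x\in K$, because
the supersolution inequality is then automatic. This covers the model case
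$H=p^2-a(x)$ with $a\ge0$ and $K=\{a=0\}$.
\end{remark}

\end{document}
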